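\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}

\newcommand\+{\dagger}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\renewcommand\r{{\bm{r}}}
\renewcommand\k{{\bm{k}}}
\newcommand\p{{\bm{p}}}
\newcommand\q{{\bm{q}}}
\newcommand\R{{\bm{R}}}
\renewcommand\P{{\bm{P}}}
\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\newcommand\eps{\varepsilon}
\newcommand\eff{{\mathrm{eff}}}
\newcommand\K{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\Y{\mathcal{Y}}

\begin{document}

\title{Ground-state $p$-wave molecules from $s$-wave interactions in mixed dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confining one atomic species turns an $s$-wave interspecies interaction
into a series of higher partial-wave resonances, but their molecules can
relax into a deeper $s$-wave molecule. We prove that no choice of the trap
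shape or mass ratio removes this deeper state. We then show that a Raman
coupling with a node at the trap center does remove it. Under an explicit
condition, the first resonance of a 0D-3D, 1D-3D, or 2D-3D mixture becomes
a $p$-wave resonance and its molecule is the two-body ground state. Any
higher partial wave can be selected instead in the first two geometries.
Under a second explicit condition, the molecule binds no additional free
fermions, whatever their number. For a sufficiently narrow Feshbach
resonance it does not bind a second confined fermion either. Atom-molecule
and molecule-molecule collisions then have no exothermic channel within the
zero-range theory.
\end{abstract}


\maketitle

\section{Introduction \label{sec:introduction}}
A long-lived atomic gas with a resonant $p$-wave interaction is an old goal
of cold-atom physics. Near magnetic $p$-wave Feshbach resonances, the gas is
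lost by the formation of deep dimers and of
trimers~\cite{Levinsen:2007,JonaLasinio:2008}. Nishida and
Tan~\cite{Nishida:2010} found another route, building on
Refs.~\cite{Massignan:2006,Nishida:2008}. When $A$ atoms are confined to
zero, one, or two dimensions (0D, 1D, 2D) and $B$ atoms move in three
dimensions (3D), an $s$-wave $A$-$B$ interaction alone produces resonances
in higher partial waves. Mixed-dimensional resonances have been observed in
2D-3D and 1D-3D mixtures~\cite{Lamporesi:2010,Hewitt:2023}. Their theory has
also been given a $T$-matrix form~\cite{Cui:2010} and was recently extended
to finite collision energies~\cite{Yu:2026}.

Nishida and Tan also identified the weak point of this route. Each of their
higher partial-wave molecules lies above an $s$-wave molecule whose size is
set by the confinement, and collisions can drive it into that state. They
left open whether this decay can be suppressed. To our knowledge, the deeper
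state is present in all later treatments of these resonances.

In this paper, we eliminate the deeper state. Let the $A$ atom have two
internal states $\up$ and $\down$, both confined in $d=1,2$, or $3$
directions with a frequency $\omega$. Only $\up$ interacts with $B$. A Raman
field $W(\r)$ couples the two states, and its detuning places $\up$ above
$\down$ by $\delta>0$. For a weak field and a tightly bound $\up\!B$ dimer
with binding energy $|E_b|$, the molecular levels are approximately
\begin{equation}\label{eq:approx}
 E_{AB}=\delta+\left(\frac d2+n\right)\sqrt{\frac{m_A}{m_A+m_B}}\,\hbar\omega-|E_b|,
 \qquad n=0,1,2,\dots.
\end{equation}
As $|E_b|$ increases, the nodeless level $n=0$ is the first to cross the
$\down$-$B$ threshold at $d\hbar\omega/2$. It can dissociate there only
through $W$. If $W$ is odd, or carries $\ell$ units of angular momentum,
this parity or angular momentum must go to the $B$ atom, because the $A$
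atom is left in the ground state of the trap. The lowest molecule therefore
appears at a $p$-wave or $\ell$th partial-wave resonance.

The use of Raman dressing to obtain higher partial waves from an $s$-wave
interaction is known for unconfined or uniformly confined
gases~\cite{Zhang:2008,Williams:2012}, and a Raman-induced Feshbach
resonance has been observed~\cite{Williams:2013}. A related idea uses
molecules in an excited orbital of an optical lattice~\cite{Buhler:2014}.
Our contribution is to control the entire spectrum below the resonance in
mixed dimensions, without the approximations behind Eq.~(\ref{eq:approx}).
We establish the following.
\begin{itemize}
\item[(I)] Without the Raman field, the first resonance is an $s$-wave
resonance for every confining potential and mass ratio. Some new ingredient
is thus necessary to remove the deeper state.
\item[(II)] With the Raman field, the first resonance is in the partial wave
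selected by $W$ whenever the inequalities (\ref{eq:condition_2}) hold. Its
molecule is the nondegenerate two-body ground state.
\item[(III)] If the $B$ atoms are identical fermions and the inequalities
(\ref{eq:condition_N}) hold, no state of one $A$ atom and any number of $B$
atoms lies below this molecule. These inequalities can be met for a broad
Feshbach resonance when $m_A/m_B\geq40/6$, and for a sufficiently narrow one
at any mass ratio.
\item[(IV)] If the $A$ atoms are identical fermions in 1D or 2D and the
Feshbach resonance is sufficiently narrow, no $AAB$ state lies below the
molecule either.
\end{itemize}

Statement (I) is derived in Sec.~\ref{sec:scalar}, (II) in
Sec.~\ref{sec:raman}, and (III) and (IV) in Sec.~\ref{sec:stability}.
Section~\ref{sec:summary} summarizes the results and their limitations. The
longer estimates are given in Appendixes~\ref{app:gauss}--\ref{app:AAB}.

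We use units with $\hbar=m_A=1$, so that $m_B$ is the mass ratio. For a
harmonic trap we also set $\omega=1$, so that lengths are measured in
$l_\mathrm{ho}=\sqrt{\hbar/m_A\omega}$. The total mass is
$\gamma^2\equiv1+m_B$ and the reduced mass is $\mu=m_B/\gamma^2$. The
interaction has a scattering length $a_\mathrm{3D}$ and an effective range
$r_\mathrm{3D}=-2R^*\leq0$~\cite{Petrov:2004}, which enter through
\begin{equation}
 \lambda\equiv\frac1{\sqrt{2\mu}\,a_\mathrm{3D}},\qquad b\equiv\sqrt{2\mu}\,R^*.
\end{equation}
A broad Feshbach resonance has $b=0$. The vector $\r$ denotes the $d$
confined coordinates, and $d=3,2,1$ corresponds to the 0D-3D, 1D-3D, and
2D-3D mixtures.

\section{Mixed dimensions without Raman coupling \label{sec:scalar}}

\subsection{Scattering theory}
Let the $A$ atom have one internal state and move in a continuous potential
with $V(\r)\to\infty$ as $r\to\infty$. We denote its ground state by
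$\phi_0>0$ and its zero-point energy by $e_0$, and define
\begin{equation}
 h=-\frac{\nabla^2}2+V-e_0\geq0,\qquad h_M=-\frac{\nabla^2}{2\gamma^2}+V-e_0.
\end{equation}
When the two atoms meet at $\r$, the wave function diverges as $-\chi(\r)$
divided by their distance. The Bethe-Peierls boundary condition reduces the
two-body problem to an integral equation for
$\chi$~\cite{Massignan:2006,Nishida:2010}. We use the imaginary-time form in
the appendixes of Ref.~\cite{Nishida:2010}, with the oscillator propagator
replaced by $e^{-\tau h}$. Related operator formulations are found in
Refs.~\cite{Peano:2005,Correggi:2008}. A molecule with binding energy $\eps$
corresponds to a solution of $\Gamma_0(\eps)\chi=\lambda\chi$, where
\begin{align}
 \Gamma_0(\eps)&=b\,(h_M+\eps)+\int_0^\infty\!\frac{d\tau}{2\sqrt\pi\,\tau^{3/2}}
 \left[1-e^{-\eps\tau}T_0(\tau)\right],\label{eq:Gamma}\\
 \<\r|T_0(\tau)|\r'\>&=\gamma^d\,e^{-m_B(\r-\r')^2/2\tau}\,
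 \<\r|e^{-\tau h}|\r'\>.\label{eq:T}
\end{align}
Equation~(\ref{eq:Gamma}) is understood as a quadratic form. The scattering
amplitude is
\begin{equation}\label{eq:f}
 f(\k,\k')=-\frac{\gamma^d}{\sqrt{2m_B}}\,\<e^{i\k'\cdot\r}\phi_0|
 \frac1{\lambda-\Gamma_0(-k^2/2m_B-i0^+)}|e^{i\k\cdot\r}\phi_0\>.
\end{equation}
As in Ref.~\cite{Nishida:2010}, the unconfined components of the 3D vector
$\k$ are rescaled so that the collision energy is $k^2/2m_B$.

\subsection{Order of resonances \label{sec:order}}
We first check that $\Gamma_0(\eps)$ has a discrete spectrum for
$\eps\geq0$. The operator $T_0/\gamma^d$ is a Gaussian average over $\k$ of
$e^{i\k\cdot\r}e^{-\tau h}e^{-i\k\cdot\r}$. Hence $T_0$ is compact and
$0<T_0\leq\gamma^d$. By the Feynman-Kac formula, its kernel is positive and
at most $e^{c\tau}$ times the free heat kernel of mass $\gamma^2$, where
$c=e_0-\min V$. Therefore we also have $T_0\leq e^{c\tau}$. It follows that
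the regions $\tau<\tau_0$ and $\tau>1$ in Eq.~(\ref{eq:Gamma}) are bounded
below independently of $\tau_0<1$. The region $\tau_0<\tau<1$ gives
$(\tau_0^{-1/2}-1)/\sqrt\pi$ minus a compact operator. Since $\tau_0$ is
arbitrary, there is no essential spectrum.

The same bounds show that each eigenvalue is continuous in $\eps$, strictly
increasing, and unbounded. Thus the resonances are located at eigenvalues of
$\Gamma_0(0)$, and the number of molecules equals the number of these
eigenvalues below $\lambda$.

We now apply the Perron-Frobenius argument~\cite{ReedSimon}. The replacement
$\chi\to|\chi|$ does not raise the expectation value of $h_M$. It raises
that of $T_0$ by
\begin{equation}\label{eq:PF}
 \int\!d\r\,d\r'\,\<\r|T_0|\r'\>
 \left[|\chi(\r)||\chi(\r')|-\mathrm{Re}\,\chi^*(\r)\chi(\r')\right],
\end{equation}
which is positive unless $\chi$ has a constant phase. Every lowest
eigenfunction of $\Gamma_0(\eps)$ therefore has a constant phase. It is
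unique, because the difference of two orthogonal nonnegative functions
changes sign. Its overlap with $\phi_0$ is nonzero, so the effective
$s$-wave scattering length $-f(\bm0,\bm0)$ has a pole at the lowest
eigenvalue of $\Gamma_0(0)$.

This proves (I). \emph{For any $V$, $m_B$, and $b\geq0$, the first resonance
is a nondegenerate $s$-wave resonance. At every other resonance, a molecule
exists strictly below the threshold.}

\section{Mixed dimensions with Raman coupling \label{sec:raman}}

\subsection{Scattering theory}
From here on $V=r^2/2$, and the $A$ atom is described in the basis
$(\up,\down)$ by
\begin{equation}\label{eq:HA}
 H_A=\begin{pmatrix}h+\delta&W\\ W^*&h\end{pmatrix}-E_G,
 \qquad W(\r)=e^{i\ell\varphi}\,|W(\r)|.
\end{equation}
The constant $E_G$ sets the ground-state energy to zero. For $d=2,3$,
$(\rho,\varphi)$ are polar coordinates in the $xy$ plane and $\ell\geq1$ is
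any integer. For $d=1$, we set $\rho=|z|$, $e^{i\varphi}=\mathrm{sgn}\,z$,
and $\ell=1$, and angular momentum is counted modulo 2.

We call a function \emph{symmetric} if it is independent of $\varphi$ and,
for $d=3$, even in $z$. The projector onto the orthogonal complement of the
symmetric functions is denoted by $\Pi$. We assume that $|W|$ is symmetric,
continuous, bounded, and not identically zero, and define
\begin{equation}
 w\equiv\sup|W|,\qquad\nu\equiv\frac{w^2}\delta,\qquad
 \delta'\equiv\delta-E_G,\qquad\Delta\equiv\delta'+\eps.
\end{equation}
Examples are a first-order Hermite-Gauss profile for $d=1$ and a
Laguerre-Gauss profile without radial nodes for $d=2,3$.

We need some properties of the normalized ground state $(u,v)$ of $H_A$ for
$\nu\leq1$. The Hamiltonian preserves the sectors in which $\down$ has
angular momentum $m$ and $\up$ has $m+\ell$. Completing a square gives
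\begin{equation}\label{eq:HA_bound}
 H_A+E_G\geq\mathrm{diag}\,(h+\delta-c,\ h-w^2/c)\qquad\text{for any }c>0.
\end{equation}
With $c=\delta$, this shows that $E_G\geq-\nu$ and that $H_A+E_G\geq0$ in
all sectors with $m\neq0$. The trial state $(0,\phi_0)$ gives
$\<H_A+E_G\>=0$ and is not an eigenstate. Hence $E_G<0$, the ground state
has $m=0$, and $\delta<\delta'\leq\delta+\nu$.

After the factor $-e^{i\ell\varphi}$ is removed from the $\up$ component,
the off-diagonal element in this sector is $-|W|\leq0$. By the
Perron-Frobenius theorem, the ground state is unique, with $v>0$ and
$u=-e^{i\ell\varphi}|u|$. Here $|u|$ is symmetric and positive for $\rho>0$.
In particular, $\Pi u=u$. From $u=-(h+\delta')^{-1}Wv$ and $h\geq1$ on the
range of $\Pi$, we obtain
\begin{equation}\label{eq:u}
 \|u\|^2\leq\frac{w^2}{(\delta'+1)^2}\leq\frac{w^2}{4\delta'},\qquad
 \<u|h|u\>\leq\frac{w^2}{4\delta'}.
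\end{equation}

The Bethe-Peierls condition is imposed on the $\up$ component only. For
$b>0$, this means that the closed-channel molecule is coupled to $\up\!B$
and is not driven by the Raman field. The atom enters
Eqs.~(\ref{eq:Gamma})--(\ref{eq:f}) through its propagator between two
contacts and through its incident wave. These equations therefore remain
valid with
\begin{equation}
 e^{-\tau h}\to\<\up\!|e^{-\tau H_A}|\!\up\>,\qquad
 \phi_0\to u,\qquad h_M\to h_M+\delta'.
\end{equation}
We write $T$ and $\Gamma$ for the resulting operators. Both commute with
$\Pi$. Because $T>0$, the operator $\Gamma(\eps)-b\eps$ is increasing and
concave in $\eps$.

To compare $\Gamma$ with $\Gamma_0$, we use the Fourier representation
\begin{equation}\label{eq:fourier}
 \frac{e^{-m_B(\r-\r')^2/2\tau}}{2\sqrt\pi\,\tau^{3/2}}
 =\frac1\pi\int_0^\infty\!ds\,\sqrt s\,e^{-\tau s}\,\overline{e^{i\k\cdot(\r-\r')}},
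\end{equation}
where the bar averages over the directions of $\k$ at $k^2=2m_Bs$. Let
$G(s)$ and $G_\down(s)$ be the $\up\up$ and $\down\down$ blocks of
$(H_A+s)^{-1}$, and let $G_0(s)=(h+\delta'+s)^{-1}$. They obey the exact
relation
\begin{equation}\label{eq:G}
 G=G_0+G_0WG_\down W^*G_0,\qquad0\leq G_\down(s)\leq\frac1s.
\end{equation}
Integration over $\tau$ then yields
$\Gamma(\eps)=\Gamma_0(\Delta)-\Sigma(\eps)$ with
\begin{equation}\label{eq:Sigma}
 \Sigma(\eps)=\frac{\gamma^d}\pi\int_0^\infty\!ds\,\sqrt s\;
 \overline{e^{i\k\cdot\r}\,(G-G_0)(s+\eps)\,e^{-i\k\cdot\r}},\qquad
 0\leq\Sigma(\eps)\leq\frac{\gamma^d}\pi\int_0^\infty\!\frac{w^2\,ds}{\sqrt s\,(s+\Delta)^2}
 =\frac{\gamma^dw^2}{2\Delta^{3/2}}\leq\frac{\gamma^d\nu}{2\sqrt\Delta}.
\end{equation}
Since $\Sigma$ is bounded, $\Gamma(\eps)$ has a discrete spectrum and
molecules are counted as in Sec.~\ref{sec:order}. We denote its lowest
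eigenvalue by $\lambda_0(\eps)$.

\subsection{Positions of resonances}
Let $\phi_M\propto e^{-\gamma r^2/2}$ be the normalized ground state of
$h_M$, and let
\begin{equation}
 \sigma\equiv\frac{d\,(\gamma-1)^2}{4\gamma}.
\end{equation}
In Appendix~\ref{app:gauss} we diagonalize $T_0$ and construct two
functions $L(\Delta)$ and $I(\Delta)$, each given by a single integral, such
that
\begin{gather}
 \Gamma_0(\Delta)\geq L+\left(I+\frac b\gamma\right)\Pi,\qquad
 \<\phi_M|\Gamma_0(\Delta)|\phi_M\>\leq L+\sigma I,\label{eq:bounds}\\
 \frac1{\gamma\,(1+\sqrt{1+1/\Delta})}\leq\sqrt\Delta\,I\leq\frac{\gamma^d}2,\qquad
 L(\Delta+s)-L(\Delta)\geq bs+\sqrt{\Delta+s}-\sqrt\Delta\quad(s\geq0).\label{eq:LI}
\end{gather}
Equations~(\ref{eq:Sigma}) and (\ref{eq:bounds}) enclose the lowest
eigenvalue:
\begin{equation}\label{eq:position}
 L(\Delta)-\frac{\gamma^d\nu}{2\sqrt\Delta}\leq\lambda_0(\eps)
 \leq L(\Delta)+\sigma I(\Delta).
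\end{equation}
At $\eps=0$, this locates the first resonance. For $m_B\to0$, $w\to0$, and
$b=0$ it gives $\lambda\to\sqrt\delta$, in agreement with
Eq.~(\ref{eq:approx}).

Next we subtract the upper bound on $\lambda_0$ from the lower bound on
$\Gamma$ in the range of $\Pi$. The difference is
$(1-\sigma)I+b/\gamma-\gamma^d\nu/2\sqrt\Delta$. By Eq.~(\ref{eq:LI}) and
$\Delta\geq\delta$, it is at least $g/\sqrt\Delta$, where
\begin{equation}\label{eq:g}
 g\equiv\frac{b\sqrt\delta}\gamma-\frac{\gamma^d\nu}2+(1-\sigma)\times
 \begin{cases}
  [\gamma\,(1+\sqrt{1+1/\delta})]^{-1}&\text{for }\sigma\leq1,\\
  \gamma^d/2&\text{for }\sigma>1.
 \end{cases}
\end{equation}
Therefore, provided that
\begin{equation}\label{eq:condition_2}
 \nu\leq1\qquad\text{and}\qquad g>0,
\end{equation}
the lowest eigenfunction is symmetric and
\begin{equation}\label{eq:gap}
 \Gamma(\eps)\geq\lambda_0(\eps)+\frac g{\sqrt\Delta}\,\Pi
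 \qquad\text{for all }\eps\geq0.
\end{equation}

This condition allows Raman couplings comparable to the trap frequency. For
$b=0$ and $\delta=\hbar\omega$, substitution in Eq.~(\ref{eq:g}) shows that
it holds in all three geometries for $w\leq0.78\,\hbar\omega$ at
$m_A/m_B=40/6$, and for $w\leq0.43\,\hbar\omega$ at equal masses. For the
2D-3D mixture with $m_A/m_B=41/87$, it holds for $w\leq0.49\,\hbar\omega$.

For a very light $A$ atom and a broad resonance, $g$ is negative. However,
Sec.~\ref{sec:order} shows that the lowest eigenvalue of
$\Gamma_0(\delta+\eps)$ is isolated and has a symmetric eigenfunction at
every mass ratio. As $w\to0$, we have $\delta'\to\delta$ and
$\|\Sigma\|\to0$. Hence for any mass ratio, $b\geq0$, and $\delta>0$, the
lowest eigenfunction of $\Gamma(\eps)$ is symmetric on any bounded range of
$\eps$ once $w$ is small enough.

\subsection{Confinement-induced molecules}
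It remains to show that the lowest level is nondegenerate and is coupled to
the continuum. The kernel of $T$ is no longer positive, which is how
statement (I) is evaded. Positivity nevertheless survives among the
symmetric functions.

To see this, we decompose each kernel into angular momentum components. The
components of $e^{-\tau h}$ and of the Gaussian in Eq.~(\ref{eq:T}) are
positive, since they are Gaussians times modified Bessel functions $I_m$ (or
$\cosh$ and $\sinh$ for $d=1$). In the Dyson series for a component of
$\<\up\!|e^{-\tau H_A}|\!\up\>$, each term contains an even number of
factors $-|W|$ between such positive kernels. These components are thus
positive as well. The $m=0$ component of $T$ is a sum of products of positive
components, and the argument of Eq.~(\ref{eq:PF}) applies to it. The lowest
symmetric eigenfunction $\chi_0$ is therefore unique and nonnegative. We
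normalize it to unity.

Its overlap with the incident wave follows by expanding the plane wave:
\begin{equation}\label{eq:overlap}
 \<\chi_0|e^{i\k\cdot\r}u\>=-i^\ell D\,\Y(\k)+O(k^{\ell+2}),\qquad
 D\equiv c_\ell\int\!d\r\,\rho^\ell\,|u|\,\chi_0.
\end{equation}
For $d=1$, $\Y=\sqrt3\,k_z$ and $c_1=1/\sqrt3$. For $d=2,3$,
$\Y=\sqrt{(2\ell+1)!}\,(k_x+ik_y)^\ell/(2^\ell\ell!)$ and
$c_\ell=1/\sqrt{(2\ell+1)!}$. In each case $\overline{|\Y|^2}=k^{2\ell}$.
Because $\chi_0\geq0$ and $|u|>0$, we have $D>0$. The level is coupled to
the $\ell$th partial wave and to no lower one. In particular,
$f(\bm0,\bm0)$ involves only the range of $\Pi$ and is finite at
$\lambda=\lambda_0(0)$.

This proves (II). \emph{Under the condition (\ref{eq:condition_2}), there is
no molecule for $\lambda<\lambda_0(0)$. At $\lambda=\lambda_0(0)$ there is
an $\ell$th partial-wave resonance of nonzero width. For every
$\lambda>\lambda_0(0)$, its molecule is the nondegenerate two-body ground
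state, with binding energy $\eps_b$ given by $\lambda_0(\eps_b)=\lambda$.}
Near the resonance it is the only molecule. For sufficiently small $w$, the
same conclusions hold near the resonance at every mass ratio and every
$b\geq0$.

\subsection{Scattering parameters in the resonant channel \label{sec:parameters}}
We separate the open channel by writing $G(s)=|u\>\<u|/s+G_c(s)$. Since
$H_A$ has a gap, the contribution of $G_c$ to $\Gamma(\eps)-\Gamma(0)$ is
analytic at $\eps=0$. By Eq.~(\ref{eq:fourier}), the open channel
contributes
\begin{equation}
 \frac{\gamma^d}\pi\int_0^\infty\!ds\,\sqrt s
 \left(\frac1s-\frac1{s+\eps}\right)
 \overline{|e^{i\k\cdot\r}u\>\<e^{i\k\cdot\r}u|}.
\end{equation}
Between symmetric functions, the last factor is bounded, smooth in $s$, and
$O(s^\ell)$. The first nonanalytic term is therefore of order
$\eps^{\ell+1/2}$, and $\lambda_0'(0)$ is finite and positive. At
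$\eps=-k^2/2m_B-i0^+$, the expectation value in $\chi_0$ has the leading
imaginary part $-\gamma^dD^2k^{2\ell+1}/\sqrt{2m_B}$. For small $k$ and
$\lambda-\lambda_0(0)$, the pole term of Eq.~(\ref{eq:f}) is thus
\begin{equation}
 f(\k,\k')\simeq-\frac{\Y(\k)\,\Y^*(\k')}
 {1/a_\eff^{(\ell)}-\frac12r_\eff^{(\ell)}k^2+\dots+ik^{2\ell+1}},
\end{equation}
with
\begin{equation}
 a_\eff^{(\ell)}\simeq\frac{\gamma^dD^2}{\sqrt{2m_B}\,[\lambda-\lambda_0(0)]},\qquad
 r_\eff^{(\ell)}\simeq-\sqrt{\frac2{m_B}}\,\frac{\lambda_0'(0)}{\gamma^dD^2}.
\end{equation}
The normalization is that of Ref.~\cite{Nishida:2010}. For $\ell=1$, these
are the scattering volume $v_\eff$ and effective momentum $k_\eff$ that
enter the low-energy theory given there, now with a single molecular field.

The narrow-resonance limit is explicit. The operator $\Gamma-b(h_M+\Delta)$
is independent of $b$, bounded below, and has a finite expectation value in
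$\phi_M$. The gap of $h_M$ is $1/\gamma$. By the min-max principle, as
$b\to\infty$,
\begin{equation}\label{eq:narrow}
 \Gamma(\eps)-\lambda_0(\eps)\geq\left[\frac b\gamma-O(1)\right]
 \left(1-|\chi_0\>\<\chi_0|\right),\qquad\|\chi_0-\phi_M\|\to0,
\end{equation}
uniformly for bounded $\eps$. Also $\lambda_0'(0)=b+O(1)$, so that
$r_\eff^{(\ell)}\simeq-2R^*/(\gamma^{d+1}D^2)$ with $\chi_0$ replaced by
$\phi_M$. For example, for $d=1$, a heavy $A$ atom, and a weak field,
\begin{equation}\label{eq:k_eff}
 k_\eff\simeq-\frac{12R^*}{l_\mathrm{ho}^2}
 \left(\frac{\delta+\hbar\omega}{W_{10}}\right)^2,
\end{equation}
where $W_{10}$ is the matrix element of $W$ between the two lowest
oscillator states.

\section{Stability of molecules \label{sec:stability}}

\subsection{Few-body theory}
Even a ground-state dimer can be lost by forming a larger cluster. Such
clusters exist near free-space $p$-wave
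resonances~\cite{Levinsen:2007,JonaLasinio:2008} and in confined
mass-imbalanced mixtures~\cite{Levinsen:2009}, so they must be excluded
separately.

Consider the two-channel Hamiltonian
$H=H_\mathrm{at}+H_\mathrm{mol}+g_0(\mathcal C+\mathcal C^\+)$, where
$\mathcal C$ converts an $\up\!B$ pair at contact into a closed-channel
molecule and $g_0^2=\pi/(\mu^2R^*)$. When one of the species has a single
atom, a state consists of an atomic part $\psi$ and a part $\xi$ with one
molecule. Completing the square gives, for $\eps>0$,
\begin{equation}
 \<H+\eps\>=\left\|(H_\mathrm{at}+\eps)^{1/2}\psi
 +g_0(H_\mathrm{at}+\eps)^{-1/2}\mathcal C^\+\xi\right\|^2
 +\<\xi|H_\mathrm{mol}+\eps-g_0^2\,\mathcal C(H_\mathrm{at}+\eps)^{-1}\mathcal C^\+|\xi\>.
\end{equation}
The ultraviolet divergence is absorbed into the molecular detuning as in the
two-body problem. The last term then becomes $1/b$ times
\begin{equation}\label{eq:form}
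 \<\xi|\,\Gamma(\eps+E_\mathrm{sp})-\lambda+X\,|\xi\>.
\end{equation}
Here $E_\mathrm{sp}\geq0$ is the energy of the spectator atoms plus the
kinetic energy of the pair along the unconfined directions. The operator $X$
describes the exchange of a spectator with the identical atom in the pair.
After $\xi$ is rescaled, the same form defines the zero-range model with
$b=0$, as in Ref.~\cite{Moser:2017}.

It is enough to show that
\begin{equation}\label{eq:goal}
 \Gamma(\eps+E_\mathrm{sp})+X\geq\lambda_0(\eps).
\end{equation}
Indeed, the choice $\eps=\eps_b$ then gives $H\geq-\eps_b$. For
$\lambda\leq\lambda_0(0)$, the limit $\eps\to0$ gives $H\geq0$.

\subsection{One $A$ atom and any number of $B$ atoms \label{sec:ABN}}
Let there be $N\geq2$ identical fermions $B$. We denote the kinetic energy
of the $N-1$ spectators by $\K\leq E_\mathrm{sp}$, and set
$\cL\equiv\K/\sqrt{\K+\Delta}$. In Appendix~\ref{app:ABN} we show that, for
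$\delta\geq1$ and $\nu\leq1/4$,
\begin{equation}\label{eq:X_bound}
 X\geq-\gamma^3\left[\min(2m_B,1)+\frac52\nu+3m_Bw^2\right]\cL
 -\frac{\gamma^3\nu}{\sqrt\Delta}\,\Pi,
\end{equation}
with constants independent of $N$. We compensate these two terms by two
lower bounds on $\Gamma$. The first follows from Eq.~(\ref{eq:gap}):
\begin{equation}\label{eq:diag_1}
 \Gamma(\eps+\K)-\lambda_0(\eps)\geq b\K+\frac g{\sqrt\Delta}\,\Pi.
\end{equation}

For the second, consider $F(s)\equiv\lambda_0(\eps+s)-\lambda_0(\eps)-bs$.
It is nonnegative, vanishes at $s=0$, and is concave because it is a minimum
of concave functions. Equations~(\ref{eq:LI}) and (\ref{eq:position}) give
\begin{equation}
 F(s)\geq\sqrt{\Delta+s}-\sqrt\Delta-\frac{\eta^2}2\sqrt\Delta,
 \qquad\eta\equiv\sqrt{\frac{\gamma^d(\nu+\sigma)}\delta}.
\end{equation}
Suppose $\eta<1$, and put $y=\sqrt{\Delta+s}/(1-\eta)$ and
$s'=y^2-\Delta\geq s$. Then
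$(y-\sqrt\Delta)^2\geq\eta^2y^2\geq\eta^2y\sqrt\Delta$, so that
\begin{equation}
 F(s')\geq y-\sqrt\Delta-\frac{(y-\sqrt\Delta)^2}{2y}=\frac{s'}{2y}.
\end{equation}
Concavity implies $F(s)/s\geq F(s')/s'\geq1/2y$. With
$x_+\equiv\max(x,0)$, we conclude that, for any $\eta$,
\begin{equation}\label{eq:diag_2}
 \Gamma(\eps+\K)-\lambda_0(\eps)\geq b\K+\frac{(1-\eta)_+}2\,\cL.
\end{equation}

We now add Eqs.~(\ref{eq:diag_1}) and (\ref{eq:diag_2}) with weights
$\gamma^3\nu/g$ and $1-\gamma^3\nu/g$, and use $\K\geq\sqrt\delta\,\cL$. The
term with $\Pi$ cancels that in Eq.~(\ref{eq:X_bound}). Hence
Eq.~(\ref{eq:goal}) holds for all $\eps>0$ if
\begin{equation}\label{eq:condition_N}
\begin{gathered}
 \delta\geq1,\qquad\nu\leq\frac14,\qquad g>\gamma^3\nu,\\
 b\sqrt\delta+\left(1-\frac{\gamma^3\nu}g\right)\frac{(1-\eta)_+}2
 >\gamma^3\left[\min(2m_B,1)+\frac52\nu+3m_Bw^2\right].
\end{gathered}
\end{equation}

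This proves (III). \emph{Under the condition (\ref{eq:condition_N}), the
energy of one $A$ atom and $N$ fermions $B$ is at least $-\eps_b$ when the
molecule exists, and at least zero otherwise. This holds for every $N$,
every $a_\mathrm{3D}$, and all three geometries.}

At any mass ratio, the last two inequalities hold for sufficiently large
$R^*$. As an example with explicit numbers, take $m_A/m_B=40/6$,
$\delta=\hbar\omega$, and the least favorable geometry $d=3$. For a broad
resonance and $w=0.1\,\hbar\omega$, we have $g\simeq0.379$ and the last
inequality reads $0.421>0.406$. For $R^*=2.35\,l_\mathrm{ho}$ and
$w=0.5\,\hbar\omega$, we have $g\simeq1.35$ and it reads $1.37>1.28$. Both
examples remain valid if $m_A/m_B$ or $R^*$ is increased, or if $w$ is
decreased.

\subsection{Two $A$ atoms and molecule-molecule collisions}
In a 0D-3D mixture with one $A$ atom in each isolated trap, a molecule meets
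only $B$ atoms, and the preceding result suffices. In 1D-3D and 2D-3D
mixtures it also meets $A$ atoms and other molecules. We therefore consider
two identical fermions $A$, which do not interact with each other, and one
$B$ atom.

Here it is not enough that the atom-molecule interaction is weak at large
$b$, since any weak attraction binds in one or two dimensions. The sign is
decided by the exchange term at zero relative momentum, which is
proportional to
\begin{equation}\label{eq:U}
 U=\int\!d^dk\,\frac{|\<\chi_0|e^{i\k\cdot\r}u\>|^2}{\eps+k^2/2m_B}>0.
\end{equation}
It is repulsive. It also stays finite at the resonance, because the
numerator vanishes at $\k=\bm0$ for $\ell\geq1$. In Appendix~\ref{app:AAB}
we bound all other terms and obtain Eq.~(\ref{eq:goal}) for large $b$.

The result is (IV). \emph{Let $d=1$ or $2$. Fix $m_B$, $\delta$, and $W$
with $\nu\leq1$, and fix any $\eps_{\max}>0$. There is a $b_0$ such that,
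for all $b\geq b_0$ and $0\leq\eps_b\leq\eps_{\max}$, the energy of the
$AAB$ system is at least $-\eps_b$.}

For a Fermi-Fermi mixture with $\delta\geq1$, $\nu\leq1/4$, and large enough
$R^*$, statements (II)--(IV) hold together. A slow molecule colliding with
an atom then has no lower dimer state to enter. Two slow molecules have the
energy $-2\eps_b$, whereas a final state made of an atom and three other
atoms has an energy of at least $-\eps_b$. Every inelastic channel of these
binary collisions is therefore endothermic.

\section{Summary and concluding remarks \label{sec:summary}}
We have shown that the $s$-wave molecule lying below the $p$-wave resonances
of Ref.~\cite{Nishida:2010} is present in every scalar trap, and that an odd
or vortex Raman coupling removes it. The $p$-wave molecule, or a molecule in
a chosen higher partial wave, then becomes the two-body ground state. We
have also given conditions that exclude all $AB_N$ clusters and the $AAB$
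trimer. Under them, the relaxation that limits the original proposal is
forbidden by energy conservation. This is relevant to its suggested
applications, namely, $p$-wave resonant scatterers for matter waves and
condensates of $p$-wave molecules.

Our conditions are sufficient and are not expected to be optimal. The
exclusion of the $AAB$ trimer is proved only for narrow Feshbach resonances,
and we have not evaluated $b_0$. We have not excluded clusters with two or
more $A$ atoms and at least four atoms in total, which could form in
collisions of three or more bodies. The resonance is also narrower than
without the Raman field, because only the $\up$ admixture of the atom
interacts [see Eq.~(\ref{eq:k_eff})].

Finally, photon scattering, background interactions of the $\down$ state,
and decay into dimers as small as the interatomic potential lie outside the
zero-range model. The Pauli suppression of the last process near a broad
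resonance~\cite{Petrov:2004b} is expected to operate when two $B$ atoms or
two $\up$ atoms are involved, but not for an $\up\down\!B$ triple. Such
triples do not occur with one $A$ atom per trap, which makes the 0D-3D
mixture the most favorable setting for a first test.

\appendix

\section{Bounds for the harmonic trap \label{app:gauss}}
Here we derive Eqs.~(\ref{eq:bounds}) and (\ref{eq:LI}). By Mehler's
formula, $T_0$ is a product over the confined directions of the kernels
\begin{equation}\label{eq:mehler}
 \frac{\gamma\,(1+t)}{2\sqrt{\pi t}}
 \exp\left[-\frac t4(z+z')^2-\frac{y^2}{4t}(z-z')^2\right],\qquad
 t=\tanh\frac\tau2,\qquad y=\sqrt{1+\frac{2m_Bt}\tau}.
\end{equation}
Note that $1\leq y\leq\gamma$. This is again a Mehler kernel. Its
eigenfunctions are Hermite functions with the Gaussian factor $e^{-yz^2/2}$.
The eigenvalues of $T_0$ are $\Lambda\beta^n$ with $n=0,1,\dots$, where
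\begin{equation}
 \Lambda=\left[\frac{\gamma\,(1+t)}{y+t}\right]^d,\qquad\beta=\frac{y-t}{y+t}.
\end{equation}
Since $1-e^{-\tau}=2t/(1+t)$, we have
\begin{equation}\label{eq:Lambda}
 1\leq\Lambda\leq\gamma^d,\qquad
 \frac{1-e^{-\tau}}\gamma\leq1-\beta\leq1-e^{-\tau}.
\end{equation}

The eigenfunction with $n=0$ is symmetric, so that
$T_0\leq\Lambda-\Lambda(1-\beta)\Pi$. Similarly $h_M\geq e_M+\Pi/\gamma$,
where $e_M=\frac d2(1/\gamma-1)$ is the energy of $\phi_M$. A Gaussian
integration gives
\begin{equation}
 \<\phi_M|T_0|\phi_M\>
 =\Lambda\left[1+\frac{t\,(\gamma-y)^2}{\gamma\,(y+t)^2}\right]^{-d/2}
 \geq\Lambda-\sigma\Lambda(1-\beta).
\end{equation}
In the last step we used $(1+x)^{-d/2}\geq1-dx/2$ and
$t/(y+t)^2\leq(1-\beta)/2$. Inserting these bounds into
Eq.~(\ref{eq:Gamma}) yields Eq.~(\ref{eq:bounds}) with
\begin{equation}
 L(\Delta)=b\,(e_M+\Delta)+\int_0^\infty\!d\tau\,
 \frac{1-e^{-\Delta\tau}\Lambda}{2\sqrt\pi\,\tau^{3/2}},\qquad
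 I(\Delta)=\int_0^\infty\!d\tau\,
 \frac{e^{-\Delta\tau}\Lambda\,(1-\beta)}{2\sqrt\pi\,\tau^{3/2}}.
\end{equation}
Both integrals converge because $\Lambda-1$ and $1-\beta$ are $O(\tau)$.
Equation~(\ref{eq:LI}) follows from Eq.~(\ref{eq:Lambda}) and
\begin{equation}
 \int_0^\infty\!d\tau\,\frac{e^{-\Delta\tau}(1-e^{-s\tau})}{2\sqrt\pi\,\tau^{3/2}}
 =\sqrt{\Delta+s}-\sqrt\Delta.
\end{equation}

\section{Exchange of $B$ atoms \label{app:ABN}}
Here we derive Eq.~(\ref{eq:X_bound}). The amplitude $\xi$ is a function of
the 3D position $\R$ of the pair and is antisymmetric in the $N-1$ spectator
momenta. We display only the first momentum and regard $\xi(\p)$ as a vector
in $L^2(d\R)$. The exchange term is
\begin{equation}\label{eq:X}
 \<\xi|X|\xi\>=(N-1)\,c_0\int\!d\p\,d\q\,d\p_2\cdots d\p_{N-1}\,
 \<e^{-i\q\cdot\R}\xi(\p)|\,G(\eps+S+\hat\p_\parallel^2/2)\,|e^{-i\p\cdot\R}\xi(\q)\>.
\end{equation}
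Here $c_0=[4\pi^2\mu\sqrt{2\mu}]^{-1}$, $S$ is the kinetic energy of all $N$
atoms $B$, and $\hat\p$ is the momentum of the $A$ atom. The labels $\perp$
and $\parallel$ refer to the confined and unconfined directions. We write
$\K$ for the spectator energy in $\xi(\p)$, so that $S=\K+q^2/2m_B$.

We use the Cauchy-Schwarz inequality with the weight $p^2/q^2$, in the
spirit of Moser and Seiringer's $N$-independent bound~\cite{Moser:2017}.
Suppose a part of the integrand is bounded by
$\kappa(S)\|\xi(\p)\|\|\xi(\q)\|$. We apply
$2xx'\leq x^2p^2/q^2+x'^2q^2/p^2$ and the symmetry between $\p$ and $\q$.
We then integrate over $\q$ and use the antisymmetry of $\xi$ to replace
$(N-1)p^2/2m_B$ by $\K$. This part is thus bounded in modulus by
\begin{equation}\label{eq:schur}
 \gamma^3\<\xi|\,\frac\K\pi\int_0^\infty\!\frac{ds}{\sqrt s}\,\kappa(\K+s)\,|\xi\>.
\end{equation}
For $\kappa(S)=1/(S+\Delta)$, this equals $\gamma^3\<\xi|\cL|\xi\>$.

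Next we split $G$ into three parts. In Eq.~(\ref{eq:G}), we write
$G_\down=|v\>\<v|/s+G_{\down c}$ and use $G_0Wv=-(1-sG_0)u$. The result is
$G=G_0+G_1+G_2$ with
\begin{align}
 G_1&=\left(\frac1{s+\delta'}-G_0\right)|u\>\<u|
 -(1-sG_0)|u\>\<u|G_0+G_0WG_{\down c}W^*G_0,\\
 G_2&=\frac{\delta'}{s\,(s+\delta')}\,|u\>\<u|.
\end{align}
We denote the corresponding parts of $X$ by $X_0$, $X_1$, and $X_2$.

\subsection{Bound on $X_0$}
Equation~(\ref{eq:schur}) immediately gives $X_0\geq-\gamma^3\cL$. For a
heavy $A$ atom we can do better, because $X_0$ is positive apart from
recoil. Let $h_3=h+\hat\p_\parallel^2/2$, $K=e^{-\tau h_3}$, and
$\tilde\xi(\p)=e^{i\p\cdot\R}\xi(\p)$. The integrand of $X_0$ is
\begin{equation}\label{eq:X0}
 \int_0^\infty\!d\tau\,e^{-\tau(S+\Delta)}
 \<\tilde\xi(\p)|K_{\p+\q}|\tilde\xi(\q)\>,\qquad
 K_\k\equiv e^{i\k\cdot\R}Ke^{-i\k\cdot\R}.
\end{equation}
The oscillator algebra gives the first-order term of $K_\k$ as
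\begin{equation}
 i[\k\cdot\R,K]=K^{1/2}Z_\k K^{1/2},\qquad
 Z_\k=2\sinh(\tau/2)\,\k_\perp\cdot\hat\p_\perp+\tau\,\k_\parallel\cdot\hat\p_\parallel.
\end{equation}
We need the two estimates
\begin{equation}\label{eq:commutators}
 \|Z_\k K^{1/2}\|^2\leq k^2(e^\tau-1),\qquad
 \|[\k\cdot\R,[\k\cdot\R,K]]\|\leq k^2(e^\tau-1).
\end{equation}

The first follows from $Z_\k^2\leq4k^2\sinh^2(\tau/2)\,(2h_3+1)$ and from
$(2E+1)e^{-\tau E}\leq1/(1-e^{-\tau})$ for $E\geq0$. The latter is a
consequence of $n\sinh(\tau/2)\leq\sinh(n\tau/2)$ with $n=2E+1$.

For the second, we choose one axis $z$ along $\k_\perp$ and another along
$\k_\parallel$. The remaining directions contribute factors of norm at most
one. In the chosen directions, the kernel $[\k\cdot(\R-\R')]^2K(\R,\R')$ is
symmetric and nonnegative, so its norm is at most the supremum of its
integral over $\R'$. Using Eq.~(\ref{eq:mehler}) with $\gamma=y=1$, we find
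this integral to be
\begin{equation}
 \frac{(1+t)\,e^{-x}}{\sqrt{1+t^2}}
 \left[k_\perp^2\,\frac{2t\,(1+2t^2x)}{1+t^2}+k_\parallel^2\tau\right],
 \qquad x=\frac{tz^2}{1+t^2}.
\end{equation}
Since $2xe^{-x}\leq1$ and $2t\leq\tau$, it is at most
$k^2\tau(1+\tau/2)\leq k^2(e^\tau-1)$.

Now define $A_\q=(1+Z_\q)K^{1/2}$. The operators $K_{\p+\q}$ and
$A_\p^\+A_\q$ agree through first order in the momenta. Taylor's theorem and
Eq.~(\ref{eq:commutators}) give
\begin{equation}
 \|K_{\p+\q}-A_\p^\+A_\q\|\leq(e^\tau-1)\left[\tfrac12(\p+\q)^2+pq\right]
 \leq(e^\tau-1)\,(p^2+q^2+\p\cdot\q).
\end{equation}
The term $A_\p^\+A_\q$ contributes an integral of
$\|\int\!d\q\,e^{-\tau q^2/2m_B}A_\q\tilde\xi(\q)\|^2$ with a positive
weight, and can be dropped in a lower bound. After the $\tau$ integration in
Eq.~(\ref{eq:X0}), the remainder has a norm of at most
\begin{equation}
 \frac{p^2+q^2+\p\cdot\q}{(S+\Delta-1)(S+\Delta)}.
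\end{equation}
The term $\p\cdot\q$ vanishes in the $\q$ integration that leads to
Eq.~(\ref{eq:schur}). Because $p^2+q^2\leq2m_BS$ and $\Delta\geq1$, we may
take $\kappa=2m_B/(S+\Delta)$. Altogether,
\begin{equation}\label{eq:X0_bound}
 X_0\geq-\gamma^3\min(2m_B,1)\,\cL.
\end{equation}

\subsection{Bounds on $X_1$ and $X_2$}
By Eq.~(\ref{eq:HA_bound}) with $c=\delta/2$, the first excited energy of
$H_A$ is at least $\min(\delta/2,1-2\nu)\geq1/2$. Thus
$\|G_{\down c}\|\leq2$. Each of the first two terms of $G_1$ has a norm of
at most $\|u\|^2/(s+\delta')$, and $\|u\|^2\leq\nu/4$ by Eq.~(\ref{eq:u}).
Therefore
\begin{equation}\label{eq:X1_bound}
 \|G_1(s)\|\leq\frac{\nu/2+2\nu}{s+\delta'},\qquad
 X_1\geq-\frac52\gamma^3\nu\,\cL.
\end{equation}

The integrand of $X_2$ is bounded by $\kappa_2(S)\,M(\p,\q)\,M(\q,\p)$,
where
\begin{equation}
 \kappa_2(S)=\frac{\delta'}{(S+\eps)(S+\Delta)},\qquad
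 M(\p,\q)=\|\<e^{i\q\cdot\r}u|\xi(\p)\>\|.
\end{equation}
The inner product is over the confined coordinates and the norm is over the
unconfined ones. We have $\Pi u=u$. From $(\q\cdot\r)^2\leq q^2(2h+1)$ and
Eq.~(\ref{eq:u}), we also have
$\|(e^{i\q\cdot\r}-1)u\|^2\leq3q^2w^2/4\delta'$. Hence
\begin{equation}
 M(\p,\q)^2\leq2\|u\|^2\|\Pi\xi(\p)\|^2+\frac{3q^2w^2}{2\delta'}\|\xi(\p)\|^2.
\end{equation}
We repeat the steps that lead to Eq.~(\ref{eq:schur}), with $x=M(\p,\q)$ and
$x'=M(\q,\p)$. Since $q^2\leq2m_BS$, the second term corresponds to
$\kappa=3m_Bw^2/(S+\Delta)$. For the first term, we use
\begin{equation}
 \frac\K\pi\int_0^\infty\!\frac{ds}{\sqrt s}\,\kappa_2(\K+s)
 =\frac\K{\sqrt{\K+\eps}}-\frac\K{\sqrt{\K+\Delta}}
 \leq\frac{\delta'}{2\sqrt\Delta}
\end{equation}
and $\|u\|^2\delta'\leq\nu$. This gives
\begin{equation}\label{eq:X2_bound}
 X_2\geq-3\gamma^3m_Bw^2\,\cL-\frac{\gamma^3\nu}{\sqrt\Delta}\,\Pi.
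\end{equation}
The sum of Eqs.~(\ref{eq:X0_bound}), (\ref{eq:X1_bound}), and
(\ref{eq:X2_bound}) is Eq.~(\ref{eq:X_bound}).

\section{Exchange of $A$ atoms \label{app:AAB}}
Here we derive Eq.~(\ref{eq:goal}) for the $AAB$ system with $d=1,2$ and
large $b$. The letter $C$ denotes positive constants independent of $b$,
$\xi$, and $\eps\in(0,\eps_{\max}]$. By Galilean invariance, we may set the
total momentum along the unconfined directions to zero.

Let $E_n$ be the eigenvalues of $H_A$ and $u_n$ the $\up$ components of its
eigenstates, with $E_0=0$ and $u_0=u$. The amplitude $\xi_n(\P)\in L^2(d\r)$
describes a spectator in the state $n$ with a $(3-d)$-dimensional momentum
$\P$. Then $E_\mathrm{sp}=E_n+(1+\gamma^{-2})P^2/2$ and
\begin{gather}
 \<\xi|X|\xi'\>=c_0\sum_{n,n'}\int\!d\P\,d\P'd^dk\,
 \frac{\<\xi_n(\P)|e^{i\k\cdot\r}u_{n'}\>\<e^{i\k\cdot\r}u_n|\xi'_{n'}(\P')\>}{\cE},\\
 \cE=\eps+E_n+E_{n'}+\frac{P^2+P'^2}2+\frac{k^2+(\P+\P')^2}{2m_B}.
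\end{gather}

We split $\xi=\xi^L+\xi^H$ into a low-energy part
$\xi^L_n(\P)=\delta_{n0}\,a(\P)\chi_0$ and the rest. Here
$a(\P)=\<\chi_0|\xi_0(\P)\>$ for $P<1$ and $a=0$ otherwise. We define
\begin{equation}
 J=1+E_n+P^2,\qquad\cN^2=\int\!d\P\,P^2|a|^2+\<\xi^H|J|\xi^H\>,\qquad
 \bar a=\int\!d\P\,a,
\end{equation}
and write $J'$ for $J$ with primed arguments. Each component of $\xi^H$ has
$n\geq1$, has $P\geq1$, or is orthogonal to $\chi_0$. Therefore
$\Gamma(\eps+E_\mathrm{sp})\geq\Gamma(\eps)+bE_\mathrm{sp}$ and
Eq.~(\ref{eq:narrow}) give, for large $b$,
\begin{equation}\label{eq:AAB_diag}
 \<\xi|\Gamma(\eps+E_\mathrm{sp})-\lambda_0(\eps)|\xi\>\geq\frac bC\,\cN^2.
\end{equation}
We show below that
\begin{equation}\label{eq:AAB_X}
 \<\xi|X|\xi\>\geq c_0U|\bar a|^2-C|\bar a|\,\cN-C\cN^2,
\end{equation}
with $U$ from Eq.~(\ref{eq:U}). As $b\to\infty$,
$\<\chi_0|e^{i\k\cdot\r}u\>$ converges uniformly to the Fourier transform of
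the nonzero function $\phi_Mu$, so that $U\geq1/C$. Minimizing over
$|\bar a|$ then gives $\<\xi|X|\xi\>\geq-C\cN^2$. Together with
Eq.~(\ref{eq:AAB_diag}), this proves Eq.~(\ref{eq:goal}) for large $b$.

To derive Eq.~(\ref{eq:AAB_X}), we call the region $n=n'=0$, $k<1$
\emph{singular} and its complement \emph{regular}. In the regular region,
$\cE\geq(1+P^2+P'^2+k^2)/C$. Since $H_A+1\geq(1-\nabla^2)/C$, we have
$G(1+P'^2)\leq C(1+P'^2-\nabla^2)^{-1}$. For any $\chi$, it follows that
\begin{equation}\label{eq:regular}
 \sum_{n'}\int_\mathrm{reg}\!d\P'd^dk\,\frac{|\<\chi|e^{i\k\cdot\r}u_{n'}\>|^2}{J'\cE}
 \leq C\|\chi\|^2\sup_\p\int\!\frac{d^3q}{[1+(\q-\p)^2](1+q^2)}\leq C\|\chi\|^2.
\end{equation}
In the singular region, $\cE\geq(k^2+Q^2)/C$ with $Q^2=P^2+P'^2$. There we
use
\begin{equation}\label{eq:singular}
 \int_{k<1}\frac{d^dk}{k^2+Q^2}\leq C\,\varpi(P)\,\varpi(P'),\qquad
 \int_{k<1}\frac{k\,d^dk}{k^2+P'^2}\leq C\,\varpi(P'),\qquad
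 \varpi(P)\equiv P^{-(3-d)/4}.
\end{equation}
Indeed, the first integral is at most $\pi/Q$ for $d=1$ and equals
$\pi\ln(1+Q^{-2})$ for $d=2$. The second is at most $\pi\ln(1+P'^{-2})$ in
both cases. Note that $\int\!d\P\,\varpi^2/(1+P^2)$ is finite. Finally,
$\<\chi_0|u\>=0$ and the boundedness of $u$, with Plancherel's theorem, give
\begin{equation}\label{eq:formfactor}
 |\<\chi_0|e^{i\k\cdot\r}u\>|\leq Ck,\qquad
 \int\!d^dk\,|\<e^{i\k\cdot\r}u|\chi\>|^2\leq C\|\chi\|^2.
\end{equation}

\emph{High-high term.} In the regular region, the Cauchy-Schwarz inequality
with the weight $J/J'$ and Eq.~(\ref{eq:regular}) give the bound
$C\<\xi^H|J|\xi^H\>$. In the singular region, Eq.~(\ref{eq:singular}) gives
$C[\int\!d\P\,\varpi\,\|\xi^H_0(\P)\|]^2$, which obeys the same bound. Hence
$|\<\xi^H|X|\xi^H\>|\leq C\cN^2$.

\emph{Low-high term.} We write
$\<\xi^L|X|\xi^H\>=\int\!d\P\,a^*(\P)Y(\P)$, where $Y$ depends on $\P$ only
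through $\cE$, and $|\nabla_{\!\P}\cE|\leq CQ$. In the regular region,
$|\nabla_{\!\P}\cE^{-1}|\leq C/\cE\leq C$. We apply the Cauchy-Schwarz
inequality with the weight $J'$, using Eq.~(\ref{eq:regular}) for the factor
containing $\chi_0$ and Eq.~(\ref{eq:formfactor}) for that containing
$\xi^H$. This bounds the regular parts of $Y$ and $\nabla Y$ by $C\cN$. In
the singular region, the factor containing $\chi_0$ is at most $Ck$, and
$k\,|\nabla_{\!\P}\cE^{-1}|\leq C/(k^2+Q^2)$. With
Eq.~(\ref{eq:singular}), we obtain $|Y|\leq C\cN$ and
$|\nabla Y|\leq C\varpi(P)\,\cN$ for $P<1$. Integration along a ray gives
$|Y(\P)-Y(\bm0)|\leq CP\varpi(P)\,\cN$, and therefore
\begin{equation}
 |\<\xi^L|X|\xi^H\>|\leq C\,(|\bar a|+\cN)\,\cN.
\end{equation}

\emph{Low-low term.} This term is
$c_0\int\!d\P\,d\P'a^*(\P)\,U(\P,\P')\,a(\P')$ with
$U(\P,\P')=\int\!d^dk\,|\<\chi_0|e^{i\k\cdot\r}u\>|^2/\cE$, so that
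$U(\bm0,\bm0)=U$. For $P,P'<1$, Eqs.~(\ref{eq:singular}) and
(\ref{eq:formfactor}) give
\begin{equation}
 |\nabla_{\!\P}U|\leq C+C\!\int_{k<1}\frac{Q\,d^dk}{k^2+Q^2}\leq C,\qquad
 |\nabla_{\!\P}\nabla_{\!\P'}U|\leq C+C\!\int_{k<1}\frac{d^dk}{k^2+Q^2}
 \leq C\,\varpi(P)\,\varpi(P').
\end{equation}
Integrating along rays, we find
\begin{equation}
 U(\P,\P')=U+[U(\P,\bm0)-U]+[U(\bm0,\P')-U]+O[PP'\varpi(P)\varpi(P')],
\end{equation}
where the two brackets are $O(P)$ and $O(P')$. The first term contributes
$c_0U|\bar a|^2$, the brackets at most $C|\bar a|\,\cN$, and the remainder
at most $C\cN^2$. Adding the three terms gives Eq.~(\ref{eq:AAB_X}).

\end{document}
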